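# Order-Aware Lazy Search Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazy search trees, introduced by Sandlund and Wild and improved by Sandlund and Zhang, serve $n$ insertions and $q$ distinct queries in $O(B+n)$ time, where $B$ is the multiple selection bound of the queried positions. This is optimal when all insertions come first, but can otherwise be too large by a factor $\Theta(\log n)$. Sandlund and Wild asked for a model and a data structure that take the order of operations into account. We provide both.

Our data structure is deterministic, runs on the pointer machine, and inserts in $O(1)$ worst-case time. It serves any sequence of insertions, rank queries and select queries in $O(\mathrm{OPT}+n+q\log n)$ time. Here $\mathrm{OPT}$ is the number of comparisons that the best offline algorithm *designed for this sequence* needs on the worst permutation of the inserted keys. The bound implies $O(B+n)$ for distinct queries, and its last term cannot be avoided. Deletions, splits and merges are also supported.

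## 1 Introduction

A sorted dictionary maintains a set of keys under updates and answers order-based queries. Balanced search trees pay $\Theta(\log n)$ for each insertion. Efficient priority queues pay $O(1)$, but answer only minimum queries.

The lazy search tree of Sandlund and Wild [SW20] interpolates between the two. Its queries divide the keys into *gaps* $\Delta_i$. With $B=\sum_i|\Delta_i|\log_2(n/|\Delta_i|)$, it serves $n$ insertions and $q$ distinct queries in $O(B+\min(n\log\log n,\,n\log q))$ time. Sandlund and Zhang [SZ22] reduced this to $O(B+n)$, the best possible bound in terms of gap sizes.

Gap sizes do not record when the queries happened. Both structures file a new element among all earlier queries, even if no later query needs this information. The first open problem of [SW20] asks for a model and a structure in which an element pays only for the queries that follow it. Sandlund and Zhang identify this as the remaining direction for progress. We solve the problem, in the amortized sense, with matching upper and lower bounds.

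### 1.1 Model and Results

We work with comparisons on the pointer machine and write $\log x=\max(1,\log_2x)$, with $\log 0=1$. The operations are:

- `Insert(k)`: add an element with key $k$.
- `Rank(k)`: return the number of present keys smaller than $k$.
- `Select(r)`: return the present element of rank $r$.
- `Delete(ptr)`: remove the given element.

Minimum, maximum, predecessor, successor and membership each reduce to at most two queries. Ties are broken by time, so all keys, including query keys, are distinct.

Fix a sequence $\sigma$ of $n\ge2$ insertions, $q$ queries and $d$ deletions. Query $s$ has a *cut* $z_s$. For `Rank(k)` the cut is $k$. For `Select` it is a symbolic point immediately right of the answer, and left of any older cut placed there.

An element $x$ has *epoch* $e(x)=e$ if exactly $e-1$ queries precede its insertion. The cuts $z_e,\dots,z_q$ divide the line into the *cells of epoch $e$*. The gaps are the cells of epoch 1. Let $C(x)$ be the cell of epoch $e(x)$ that contains $x$. Define
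$$o(x)=\#\{s\ge e(x):z_s<x\},\qquad R_s=\#\{x:e(x)\le s,\ x<z_s\}.$$
Deleted elements are included in these definitions. The vector $o$, indexed by the insertions, is the *outcome*. It locates each element among the queries that follow it.

Let $\pi$ permute the inserted keys among the insertions. Holding the cuts fixed, we obtain $o^\pi$ and $R^\pi_s$. Call $\pi$ *faithful* if
$$\sum_s|R^\pi_s-R_s|\le D:=Kq\log q,$$
where $K$ is the absolute constant of Lemma 8. Our complexity measure is
$$H=\log_2\#\{o^\pi:\pi\text{ is faithful}\}.$$
We also use the explicit quantity $B^*=\sum_x\log_2(n/|C(x)|)$, where $|C|$ counts all inserted keys in $C$.

**Theorem 1 (Runtime).** *There is a deterministic sorted dictionary, using space linear in its current size, that inserts in $O(1)$ worst-case time and serves every sequence $\sigma$ online in total time*
$$O\big(H+n+(q+d)\log n\big).$$
*The bound also holds with $H$ replaced by $B^*$, or by $\sum_x\log q_x$, where $q_x$ is the number of queries after the insertion of $x$.*

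Let $\sigma^\pi$ be $\sigma$ with its inserted keys permuted by $\pi$. Each `Rank` keeps its key, each `Select` keeps its rank, and each `Delete` refers to the same insertion. Define
$$\mathrm{OPT}(\sigma)=\min_{\mathcal A}\max_\pi\ (\text{number of comparisons of }\mathcal A\text{ on }\sigma^\pi).$$
The algorithm $\mathcal A$ must be correct for all keys. It may be offline and may depend on $\sigma$ arbitrarily.

**Theorem 2 (Lower bound).** *If $\sigma$ contains no `Delete` or contains no `Select`, then $\mathrm{OPT}(\sigma)\ge H-O(n+(q+d)\log n)$.*

**Corollary 3 (Optimality).** *Every such sequence is served in $O(\mathrm{OPT}(\sigma)+n+(q+d)\log n)$ time.*

For $q+d=O(n/\log n)$, one online structure is therefore within a constant factor of the running time of every tailor-made algorithm. Replacing a `Select` by a `Rank` at its cut does not change $H$. So the corollary covers all sequences if the competitor receives its queries by key.

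**Theorem 4 (The additive term).** *For every comparison-based data structure and all large $n$, there is a sequence with $q=n$, $d=0$ and $\mathrm{OPT}(\sigma)=O(n)$ on which the structure makes $\Omega(q\log n)$ comparisons.*

### 1.2 Example Scenarios

1. **The gap bound.** There are at most $2^B$ ways to distribute the elements among gaps of the given sizes, so $H\le B$. Every nonempty gap of size at most $n/2$ contributes at least $\log_2n$ to $B$. If each query creates a new nonempty gap, then $q\log n=O(B+n)$, and for $d=0$ we recover the bound of [SZ22].

2. **Early queries.** Insert $\sqrt n$ keys and select each of them. Then insert the remaining keys, spread evenly over the gaps, and ask $O(1)$ more queries. Here $B=\Theta(n\log n)$, and any structure that files insertions into gaps needs that many comparisons for some insertion order. We take $O(n)$ time.

3. **Running top $k$.** Suppose $d=0$, $q\le n$, and every query selects one of the $k$ largest elements. Every faithful outcome has coordinate sum at most $qk+D$, so $2^H\le\binom{n+qk+D}{n}$. We take $O(n\log(qk/n)+q\log n)$ time. For $k=q=\sqrt n$, evenly spaced queries and increasing keys, this is $O(n)$, although both $B$ and $B^*$ are $\Theta(n\log n)$. Thus merely ignoring earlier queries does not give the optimal bound.

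### 1.3 Advantages and Disadvantages

The structure adapts at once to the positions, ranks and times of the queries, and it has no parameters.

Its query and deletion bounds are amortized, and they refer to the total number $n$ of insertions. A key change is a deletion followed by an insertion. Section 8 recovers the fast decrease-key of [SZ22] in total time, at the cost of extra space. Selection relies on soft heaps, and we make no claim of practical speed.

### 1.4 Paper Organization

Sections 2 and 3 give related work and an overview. Section 4 introduces weightings, which Section 5 relates to $H$ and $\mathrm{OPT}$. Sections 6 and 7 describe and analyze the data structure. Section 8 treats further operations, and Section 9 concludes.

## 2 Related Work

### 2.1 Deferred Data Structures and Multiple Selection

The bound $B$ comes from multiple selection [DM81]. Deferred data structures [KMR88, CMS90] and online multiple selection [BGRS16] postpone the sorting of an initial set, but treat later insertions like queries.

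The closest results to ours are [SW20, SZ22]. Subsequent work concerns external memory [RW25] and simple partition-based heaps [BIRW26]. The sync heap [BGK26] obtains a multiple selection bound for heaps that are rarely observed. We know of no earlier solution to the open problem above.

### 2.2 Instance Optimality

For `Rank` queries, $\mathrm{OPT}$ is a form of the order-oblivious instance optimality of Afshani, Barbay and Chan [ABC17]. For `Select` queries it is the worst-case complexity of a fixed operation sequence, in the spirit of universal optimality [HHRTT24].

### 2.3 Sources of Techniques

Our cuts are arranged by the move-to-root rule [AM78], whose alternations underlie Wilber's second bound [Wil89, LT19]. Logarithms of run lengths appear in the log-interleave bound [BD23]. Our bags are a tournament form of lazy binomial queues [FT87], with the splitting cost obtained in [SW20, SZ22].

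Heap selection [Fre93, KKZZ19] was first applied to lazy search trees in [SZ22]. Selection from partially known data is studied in [Kah91, Ber26]. Counting by random perturbation follows [BS07, HJ12]. We round as in [LSV86], using a discrepancy theorem of [KRR24].

## 3 Technical Overview

We compare our structure with a *weighting*, which assigns probabilities to the cells of each epoch. An element is charged the logarithm of the inverse probability of its cell. We show that the structure competes with every weighting, without knowing any of them. Duality and rounding then show that some weighting costs $O(H+n+q\log n)$.

Each element is kept in a *bag* that records only its position among the queries since its insertion. A query may fall into many nested bags. If it splits a bag, the information gained pays for the split. If a bag falls entirely on one side, almost nothing may be gained, so such bags must be moved in bulk.

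We therefore store bags that share an endpoint in a balanced tree. Skipping $m$ of them costs $O(\log m)$. The skipped bags and the preceding bag pay for this through
$$\ln(1/p)+mp\ \ge\ 1+\ln m\qquad(p>0,\ m\ge1),\tag{1}$$
which is the inequality $\ln t\le t-1$ at $t=mp$. The same inequality bounds the cost of finding these trees.

Finally, a `Select` must find its cut without paying for partitions at other points. A selection algorithm for trees of overlapping ranges achieves this.

## 4 Weightings

**Definition 5 (Weighting).** A weighting $w$ consists of reals $\lambda_1,\dots,\lambda_q$ and a positive function $u$ on the cells of all epochs, with $u(c)\le u(c')$ whenever $c\subseteq c'$. A cell $c$ of epoch $e$ has weight
$$w_e(c)=u(c)\exp\Big(\sum_{s\ge e:\ c<z_s}\lambda_s\Big).$$
Extend $w_e$ additively to unions of cells, and let $W_e$ be the total weight. Put
$$\operatorname{cost}(w)=\sum_x\ln\frac{W_{e(x)}}{w_{e(x)}(C(x))}.$$

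**Theorem 6 (Access theorem).** *For every weighting $w$, the structure of Section 6 serves $\sigma$ in $O(\operatorname{cost}(w)+n+(q+d)\log n)$ time.*

The proof is in Section 7. For $t\ge e=e(x)$, let $I_t(x)$ be the interval around $x$ bounded by the nearest of the cuts $z_e,\dots,z_{t-1}$. It shrinks from the whole line to $I_{q+1}(x)=C(x)$. The *gain* of $x$ at query $t$ is
$$\ln\frac{w_e(I_t(x))}{w_e(I_{t+1}(x))}\ge0.$$
The gains telescope, and their total is $\operatorname{cost}(w)$.

Fix $t$. If $z_t\in I_t(x)$, let $p(x)$ be the fraction of the $w_e$-weight of $I_t(x)$ that lies left of $z_t$. Then $x$ gains $\ln(1/p(x))$ if $x<z_t$. Otherwise it gains $-\ln(1-p(x))\ge p(x)$.

**Lemma 7 (Monotonicity).** *Suppose $z_t\in I_t(x)\subseteq I_t(x')$. If the intervals share their left endpoint, then $p(x)\ge p(x')$. If they share their right endpoint, then $p(x)\le p(x')$.*

*Proof.* For $e\le t$, let $J_e$ be the interval around $z_t$ bounded by the nearest of $z_e,\dots,z_{t-1}$. Let $p_e$ be the fraction of its $w_e$-weight left of $z_t$. Then $J_e\subseteq J_{e+1}$, and the two intervals in the statement are $J_{e(x)}$ and $J_{e(x')}$.

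We compare $p_e$ with $p_{e+1}$. Since $J_e$ lies on one side of $z_e$, the factor involving $\lambda_e$ cancels in $p_e$ and can be ignored.

If $z_e\notin J_{e+1}$, then $J_e=J_{e+1}$ has the same cells in both epochs, and $p_e=p_{e+1}$.

If $z_e\in J_{e+1}$ and $z_e>z_t$, only the right endpoint moves. The cells left of $z_t$ are unchanged. The cells of $J_e$ right of $z_t$ lie in distinct cells of $J_{e+1}$ right of $z_t$. Since $u$ is monotone, $p_e\ge p_{e+1}$. The case $z_e<z_t$ is symmetric. Chaining these steps proves the lemma. ∎

## 5 Lower and Upper Bounds

We use twice that at most $2^n\binom{n+D}{n}\le2^{2n+D}$ vectors in $\mathbb Z^n$ have $\ell_1$-norm at most $D$ (rounding $D$ down).

*Proof of Theorem 2.* Since $H\le\log_2n!$, we may assume $q\le n$.

Consider a leaf of the decision tree of a correct algorithm. The *pivot* of a query is its key for `Rank` and its answer for `Select`. The comparisons leading to the leaf determine the order between the pivot and every element present at that query. Otherwise some consistent total order makes the two adjacent, and swapping them changes the pivot's rank without changing the leaf.

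If there is no `Select`, the leaf therefore determines $o^\pi(x)$ for every element that is never deleted. At most $(q+1)^d$ outcomes reach it.

If there is no `Delete`, the leaf determines the outcome $o'$ with respect to the actual cuts $z_s'$ of $\sigma^\pi$. For a `Rank`, $z_s'=z_s$. A `Select` asks for rank $R_s$, so exactly $|R^\pi_s-R_s|$ present elements lie between $z_s$ and $z_s'$. Hence $\|o^\pi-o'\|_1\le D$ for faithful $\pi$, and at most $2^{2n+D}$ faithful outcomes reach the leaf.

In both cases, the permutations of $\sigma$ reach at least $2^{H-O(n+(q+d)\log n)}$ leaves. ∎

*Proof of Theorem 4.* Let $k=\lfloor n/\log n\rfloor$. Consider sequences of $k$ insertions, then $n$ `Rank` queries, then $n-k$ insertions. They have $(k+1)^n$ possible answer vectors, so a fixed structure makes $\Omega(n\log n)$ comparisons on one of them.

An algorithm designed for that sequence verifies the known order of the query keys, and sorts them if the check fails. It then sorts the first $k$ inserted keys and merges the two lists. This takes $O(n)$ comparisons on every $\sigma^\pi$. ∎

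It remains to find a cheap weighting. An *assignment* is a vector $y=(y_{x,\Delta})\ge0$, indexed by elements and gaps, with $\sum_\Delta y_{x,\Delta}=1$ for each $x$. Let $Ay\in\mathbb R^{2q}$ list the counts
$$R_s(y)=\sum_{e(x)\le s}\ \sum_{\Delta<z_s}y_{x,\Delta},\qquad F_s(y)=\sum_x\sum_{\Delta<z_s}y_{x,\Delta}.$$
An integral assignment puts each element into one gap, and so has an outcome. Let $f_0$ be the integral assignment given by $\sigma$.

We need the following consequence of [KRR24, Theorem 1]. *For vectors $v_1,\dots,v_T$ of Euclidean norm at most 1, there are jointly distributed random signs $\varepsilon_i$ such that, for all $t\le T$ and all vectors $\psi$,*
$$\mathbb E\,\Big|\Big\langle\sum_{i\le t}\varepsilon_iv_i,\ \psi\Big\rangle\Big|\le10\,\|\psi\|_2.$$

**Lemma 8 (Rounding).** *There is an absolute constant $K$ such that, for $q\ge1$, every assignment $y$ has an integral assignment $f$ within its support with $\|Af-Ay\|_1\le Kq\log q-1$.*

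*Proof.* Number the gaps from left to right, and let $L=\lceil\log_2(q+1)\rceil+1$. Let $\varphi(\Delta)$ be the indicator vector of the $L$ dyadic intervals containing the index of $\Delta$. The gaps left of $z_s$ form a disjoint union of at most $L$ dyadic intervals. Let $\psi_s$ be their indicator vector. Then $\langle\varphi(\Delta),\psi_s\rangle$ is 1 if $\Delta<z_s$ and 0 otherwise.

Perturb $y$ within its support to an assignment whose entries are multiples of $2^{-\ell}$ for some $\ell$, changing $Ay$ by at most 1 in $\ell_1$-norm. If $\ell\ge1$, each element has an even number of entries that are odd multiples. Pair these entries. In each pair $(\Delta,\Delta')$, move mass $2^{-\ell}$ in one of the two directions. All entries become multiples of $2^{-\ell+1}$.

To choose the directions, order the pairs by the insertion time of their element, and apply the cited result to the vectors $(\varphi(\Delta)-\varphi(\Delta'))/\sqrt{2L}$. Each count changes by $2^{-\ell}\sqrt{2L}$ times the inner product of a signed prefix sum with some $\psi_s$. The expected absolute change is $O(2^{-\ell}L)$. Thus some choice changes $Ay$ by $O(2^{-\ell}qL)$. Repeat for $\ell-1,\dots,1$ and sum. ∎

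**Lemma 9 (Almost feasible assignments).** *Let $\mathcal O$ be the set of outcomes of integral assignments $f$ with $\|Af-Af_0\|_1\le D$. Then $|\mathcal O|\le2^{H+2n+D}$.*

*Proof.* Sort the elements by their gaps under $f$, and give them the inserted keys in increasing order. This defines a permutation $\pi$.

The elements left of $z_s$ under $f$ and under $\pi$ are two prefixes of this order. Their lengths differ by $|F_s(f)-F_s(f_0)|$. Hence $\|o^\pi-o^f\|_1\le D$, and
$$|R_s^\pi-R_s|\le|R_s(f)-R_s(f_0)|+|F_s(f)-F_s(f_0)|.$$
So $\pi$ is faithful, and every member of $\mathcal O$ is within distance $D$ of a faithful outcome. ∎

**Lemma 10 (A cheap weighting).** *Some weighting has cost $O(H+n+q\log n)$.*

*Proof.* For $q=0$ every weighting has cost 0. For $q>n$, take $\lambda=0$ and $u(c)=|c|+1/(q+1)$, which costs at most $n\ln(n+1)$. So assume $1\le q\le n$.

A Gumbel variable $\gamma$ has $\Pr[\gamma\le t]=\exp(-\exp(-t))$. It satisfies $\mathbb E\exp(-\gamma)=1$ and $\mathbb E\exp(\gamma/2)=\sqrt\pi$. For independent copies $\gamma_c$ and positive $w_c$, the variable $\max_c(\gamma_c+\ln w_c)-\ln\sum_cw_c$ is again Gumbel.

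Take an independent Gumbel variable $\gamma_{x,c}$ for each element $x$ and each cell $c$ of its epoch. Let $\gamma(y)=\sum_{x,c}\gamma_{x,c}\sum_{\Delta\subseteq c}y_{x,\Delta}$. For integral $y$ this depends only on the outcome. Put $M=\ln(16n^2)$, $\kappa=2nM$, and
$$V=\max_y\big(\gamma(y)-\kappa\|Ay-Af_0\|_1\big).$$

*Lower bound on $V$.* By the minimax theorem,
$$V=\min_{(\lambda,\xi)\in[-\kappa,\kappa]^{2q}}\ \max_y\big(\gamma(y)+\langle(\lambda,\xi),\,Ay-Af_0\rangle\big),$$
where $\lambda_s$ multiplies $R_s$ and $\xi_s$ multiplies $F_s$. Each $(\lambda,\xi)$ defines a weighting $w$ through
$$u(c)=\max_{\Delta\subseteq c}\exp\Big(\sum_{s:\ \Delta<z_s}\xi_s\Big).$$
The inner maximum equals
$$\sum_x\max_c\big(\gamma_{x,c}+\ln w_{e(x)}(c)\big)-\langle(\lambda,\xi),Af_0\rangle,$$
and the subtracted term is at most $\sum_x\ln w_{e(x)}(C(x))$. So the inner maximum is at least $\operatorname{cost}(w)+\Gamma(\lambda,\xi)$, where
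$$\Gamma(\lambda,\xi)=\sum_x\Big(\max_c\big(\gamma_{x,c}+\ln w_{e(x)}(c)\big)-\ln W_{e(x)}\Big).$$

At a fixed point, $\Gamma$ is a sum of independent Gumbel variables. Markov's inequality gives $\Pr[\Gamma\le-a]\le\exp(-a)$. Also, $\Gamma$ is $4nq$-Lipschitz in the maximum norm. A grid of spacing $1/(4nq)$ in $[-\kappa,\kappa]^{2q}$ has $2^{O(q\log n)}$ points. By a union bound, with probability at least $3/4$,
$$V\ge\inf_w\operatorname{cost}(w)-O(q\log n).\tag{2}$$

*Upper bound on $V$.* There are at most $2n^2$ variables $\gamma_{x,c}$. With probability at least $3/4$, all have absolute value at most $M$. Moreover, $\mathbb E\sum_{o\in\mathcal O}\exp(\gamma(o)/2)\le|\mathcal O|\,2^n$. So with probability at least $3/4$,
$$\max_{o\in\mathcal O}\gamma(o)\le2\ln|\mathcal O|+O(n).\tag{3}$$
Fix $\gamma$ for which all three events hold.

Take an optimal assignment. Among the assignments with the same $2q$ counts, choose a vertex $y$ maximizing $\gamma$. It is also optimal. It has at most $n+2q$ nonzero entries, so at most $2q$ elements are fractional.

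Comparing $y$ with $f_0$ gives $\kappa\|Ay-Af_0\|_1\le2nM$, so $\|Ay-Af_0\|_1\le1$. Lemma 8 now gives an integral $f$, with outcome in $\mathcal O$, that differs from $y$ only on fractional elements. Thus $V\le\gamma(y)\le\gamma(f)+4qM$. Combine this with (2), (3) and Lemma 9. ∎

## 6 Data Structure

### 6.1 Hull Trees

The whole structure is one rooted tree of bounded degree whose leaves are elements and cuts. A present element has *count* 1. Deleted elements and cuts have count 0. The count of a node is the sum over its leaves.

Each node $v$ points to its smallest and largest leaves, $\mathrm{lo}(v)$ and $\mathrm{hi}(v)$. The ranges of siblings may overlap. A point $z$ *stabs* $v$ if $\mathrm{lo}(v)<z<\mathrm{hi}(v)$. We call this a *hull tree*. We change its shape only by removing a root, or by creating a root above $O(1)$ existing roots.

**Lemma 11 (Counts).** *Both root operations take $O(1)$ time. A top-down traversal obtains the count of each visited node in $O(1)$ time. In a tree with $N$ leaves, a leaf's count can be set to 0 in $O(\log N)$ time.*

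*Proof.* We use heavy paths [ST83]. When a node is created, a child with the most leaves becomes its heavy child. This choice never changes. Each node points to its parent and to the leaf ending its heavy path. That leaf points to the top of the path.

Counts are stored only at the tops of heavy paths. The count of a heavy child is that of its parent minus those of its siblings. A root operation changes $O(1)$ fields. A leaf update changes the tops of the $O(\log N)$ heavy paths above it. ∎

We use heap selection [Fre93, KKZZ19]: *the $k$ smallest nodes of a heap-ordered tree of bounded degree can be found in $O(k)$ time.* The soft-heap algorithm of [KKZZ19] needs only pointers. By adding dummy nodes, a forest with $f$ roots takes $O(f+k)$ time.

**Lemma 12 (Answering a query).** *A query whose cut $z$ stabs $N_z$ nodes can be answered in $O(1+N_z)$ time without changing the tree.*

*Proof.* For `Rank`, traverse the stabbed nodes and add the counts of the maximal subtrees left of $z$.

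For `Select(r)`, let $a$ be the unknown answer. It is the last leaf before $z$. We keep an open range $(\alpha,\beta)\ni z$ and a list of *active* nodes, initially the whole line and the root. To *expand* a node is to replace it in the list by its children. Apply the following rules as long as possible:

- Discard a node with $\mathrm{hi}\le\alpha$, and add its count to a running total.
- Discard a node with $\mathrm{lo}\ge\beta$.
- Expand a node with $\mathrm{lo}\le\alpha$ and $\mathrm{hi}\ge\beta$. Such a node is stabbed.

Every remaining active node has an endpoint in $(\alpha,\beta)$. If none remains, then $a=\alpha$. Otherwise let $y$ be a median of these endpoints, found in linear time. We decide whether $y<z$, replace $\alpha$ or $\beta$ by $y$, and start a new round.

To decide, call $v$ a *straddler* if $\mathrm{lo}(v)<y\le\mathrm{hi}(v)$. Let $L$ be the running total plus the counts of active nodes with $\mathrm{hi}<y$. Let
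$$U=L+\sum_{\text{active straddlers }v}\big(\operatorname{count}(v)-\operatorname{count}(\mathrm{hi}(v))\big).$$
The number of present elements smaller than $y$ lies in $[L,U]$. So $L\ge r$ proves $y>z$, and $U<r$ proves $y<z$.

One of these tests succeeds once no active straddler is stabbed. Indeed, if $y>z$, every active node containing a leaf at most $a$ then has $\mathrm{hi}<y$, so $L\ge r$. If $y<z$, every active straddler then has $\mathrm{hi}\le a$, so $U$ counts only leaves smaller than $a$.

The straddlers at or below the active nodes form a forest. It is heap-ordered both by decreasing $\mathrm{hi}$ and by increasing $\mathrm{lo}$, with ties favoring smaller depth. The stabbed straddlers come first in the former order if $y<z$, and in the latter if $y>z$.

Let $f$ be the number of active nodes. For $k=f,2f,4f,\dots$, use heap selection to find the first $k$ straddlers in each order, or all of them if there are fewer. Expand them tentatively and run both tests. A trial takes $O(k)$ time.

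When a trial succeeds, undo the tentative expansions. If it was not the first trial, the trial for $k/2$ failed. So the first $k/2$ straddlers in the relevant order, which we now know, are all stabbed. Expand those permanently.

Only stabbed nodes are expanded permanently. A round costs $O(E)$ plus $O(1)$ per permanent expansion, where $E\ge f$ counts the active endpoints in $(\alpha,\beta)$ with multiplicity. At most $E/2$ of them survive the round, and each permanent expansion adds $O(1)$ endpoints. The total is $O(1+N_z)$. ∎

### 6.2 Bags

A *bag* is a hull tree of elements. It consists of perfect binary trees, joined above by an arbitrary binary tree of *loose* nodes. We *meld* two bags by creating one loose node.

**Lemma 13 (Splitting).** *Let a bag of $g$ elements have $\ell$ elements on its smaller side of $z$. It can be split at $z$ in $O(1)$ time if $\ell=0$, and in $O(\ell\ln(g/\ell))$ amortized time otherwise.*

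*Proof.* For $\ell=0$, inspect the root. Otherwise remove all loose nodes, charging each to its creation, and remove all stabbed nodes.

At most $\min(\ell,g/2^i)$ nodes of height $i$ in the perfect trees are stabbed. These numbers sum to $O(\ell\ln(g/\ell))$.

What remains are perfect trees, each on one side of $z$. On each side, link trees of equal height until all heights differ, and join the results by loose nodes. A shared linked list of heights lets us find equal heights on the pointer machine. This takes time linear in the number of trees, plus $O(\log g)$, and creates $O(\log g)$ loose nodes. Finally, $\log_2g\le\ell\log_2(g/\ell)$ for $1\le\ell\le g/2$. ∎

### 6.3 Lists

A *list* stores $O(n)$ *items*, which are hull trees with monotone *labels*. It is created as a leaf-oriented 2-3 tree and afterwards only loses prefixes.

The remaining suffix consists of $O(\log n)$ maximal subtrees of the original tree. They are kept on a stack, first subtree on top. The stack is a chain of hull-tree nodes, each above one subtree and the rest of the chain. Every list node stores its first and last label.

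To *detach* a nonempty prefix, we choose some of its items to be *exposed*, always including its first and last. We remove all list nodes above exposed items and push the freed subtrees beyond the prefix back onto the stack. The prefix falls into *pieces*: the exposed items and the maximal subtrees between them.

The items between consecutive exposed items form a *stretch*, possibly empty. The *price* of the prefix is $1+\sum\log m$, summed over the stretch lengths $m$.

**Lemma 14 (Lists).** *If each new list is charged $O(\log n)$, detaching a prefix takes amortized time linear in its price. Further, take the pieces of several prefixes of total price $P$, in order. Replace or drop any exposed items, and add $k$ single items before, between or after the prefixes. The result can be made into a list in $O(P+k)$ time.*

*Proof.* A stretch of length $m$ yields $O(\log m)$ pieces. Their heights are at most $\log m$, and they first rise and then fall. Single items have height 0. So the number of pieces and the total variation of their heights are linear in the price.

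Suppose that detaching a prefix of price $P$ pops $c$ subtrees, removes $b$ nodes from them, and pushes $c'$ subtrees. Every popped subtree contributes a piece, so $c=O(P)$. The removals leave at least $b+c$ trees, so $b+c\le O(P)+c'$. The time is therefore $O(P)$ plus a constant times $c'-c$. The latter terms telescope to $O(\log n)$ over the life of the list.

To concatenate, repeatedly take a tree that is no taller than its neighbors and join it to its lower neighbor. If their heights differ by $\delta$, the usual 2-3 tree join takes $O(1+\delta)$ root operations. The result exceeds the larger height by at most 1, so the total variation falls by at least $\delta-2$. The set of eligible trees changes in $O(1)$ places per join. The time is thus linear in the initial number of trees plus the initial variation, which is $O(P+k)$. ∎

### 6.4 Spines

A *left-anchored spine* over an interval $(a,b)$ is a node above two lists, either of which may be empty.

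- The *marker list* holds cuts $y_1>\dots>y_m$ in $(a,b)$. Put $y_0=b$. Item $i$ has label $y_i$. It is a node above the leaf $y_i$ and a spine over $(y_i,y_{i-1})$, called the *child* of $y_i$.
- The *bag list* holds nonempty bags with distinct, decreasing labels from $\{y_0,\dots,y_m\}$. The bag with label $y$ has *interval* $(a,y)$.

A *right-anchored spine* is the mirror image. A child may be of either kind.

Time is divided into phases. The root of the structure lies above:

- a sorted balanced tree of the elements present when the phase began;
- the *top bag*, whose interval is the whole line;
- the latest cut $y$ of the phase, if there is one, with a right-anchored spine over $(-\infty,y)$ and a left-anchored spine over $(y,\infty)$.

We maintain two rules.

**(A) Bag invariant.** Before query $t$, each element $x$ inserted in the current phase, deleted or not, lies in a bag with interval $I_t(x)$.

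**(B) Rebuilding.** After a query or deletion, the phase ends if its number of queries and deletions has reached the number of present elements. We then sort the present elements into the balanced tree and discard everything else.

Rule (B) costs $O((q+d)\log n)$ in total. It keeps the space linear in the current size, and limits each phase to $n$ cuts.

### 6.5 Insertion and Deletion

An insertion melds a single element into the top bag and rebuilds the root, in $O(1)$ worst-case time. A deletion sets the element's count to 0, in $O(\log n)$ time by Lemma 11. Both preserve (A).

### 6.6 Query

Lemma 12 finds the answer and the cut $z$. We then assemble a right-anchored spine $S^-$ over $(-\infty,z)$ and a left-anchored spine $S^+$ over $(z,\infty)$. Empty bags are always dropped.

**Start.** Remove the root and split the top bag at $z$. Give its parts to $S^-$ and $S^+$, with labels $-\infty$ and $\infty$. If there is an old root cut $y$, assume by symmetry that $y<z$. Append $y$ to the markers of $S^-$, with the old spine over $(-\infty,y)$ as its child. Visit the spine over $(y,\infty)$.

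**Visiting a spine $S$.** By symmetry, let $S$ be left-anchored over $(a,b)\ni z$. Its markers $y_1,\dots,y_j$ right of $z$ are *passed*. The next marker $y_{j+1}$, if there is one, is the *exit*.

1. Detach the prefix of bags with label greater than $z$. It has at most $j+1$ bags. Call such a bag *marked* if it has an element left of $z$. Expose the marked bags, and the first and last.
2. Split the marked bags at $z$. Append the prefix to the bags of $S^+$, keeping the labels and replacing marked bags by their right parts. Meld all left parts into one bag with label $a$, and append it to $S^-$.
3. Detach the passed markers and the exit, exposing only the first and last item. Append the passed markers, with their children, to $S^+$.
4. If there is no exit, nothing remains of $S$ and the visits end. Otherwise let $S'$ be the child of the exit. Replace this child by the remainder of $S$, which is a left-anchored spine over $(a,y_{j+1})$. Append the exit to $S^-$ and visit $S'$.

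**Finish.** Meld adjacent bags with equal labels. Build the four lists by Lemma 14, and create a root with cut $z$ and an empty top bag.

The exposed items can be found while the list nodes are removed. The labels lead to the last item of a prefix. A node lying within the bag prefix contains a marked bag exactly when its $\mathrm{lo}$ is less than $z$.

**Lemma 15 (Correctness).** *The procedure produces valid spines and preserves (A). It removes every node stabbed by $z$, except those of the sorted tree.*

*Proof.* By induction, when a spine over $(a,b)$ is visited, $a$ and $b$ are the last markers appended to $S^-$ and $S^+$, or infinite if there are none. Hence all children have the required intervals, and the labels are monotone.

A bag from a detached prefix can share its label with another appended bag only if that label is $y_0$ or $y_j$. It is then first or last in its prefix, and so exposed. Thus the final melds involve only single items.

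The bags whose intervals contain $z$ are the top bag and those in the detached prefixes. Each of their elements receives the part of its interval on its own side of $z$. This proves (A).

Unvisited spines are not stabbed. In a visited spine, the only marker item that can be stabbed is the exit, which is rebuilt, and every stabbed node of the marker list contains it.

A stabbed node of the bag list has an element right of $z$, so it contains a bag of the prefix. It also has an element left of $z$, so it contains a marked bag or extends beyond the prefix. In either case it contains an exposed item.

Finally, every stabbed bag is split, which removes its stabbed nodes. ∎

The sorted tree has $O(\log n)$ stabbed nodes. By Lemmas 12 and 15, answering a query takes $O(\log n)$ time plus a constant times the time spent on restructuring.

## 7 Analysis

Write $j_S$ for the number of markers passed during a visit to $S$. Recall that $\log\ge1$, so the sum in the next lemma also counts the visits.

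### 7.1 Markers

**Lemma 16 (Cheap visits).** *Over all visits of all queries, $\sum_S\log j_S=O(q\log n)$.*

*Proof.* Fix a phase. All its cuts, including future ones, divide the line into at most $n+1$ intervals. Let $\mu(I)$ count those contained in $I$.

The *span* of marker $y_i$ in a left-anchored spine over $(a,b)$ is $(a,y_{i-1})$. Spans in right-anchored spines are symmetric, and the root cut spans the whole line. We use the potential
$$\Phi=\sum_y\ln\mu(\operatorname{span}(y))\ge0.$$

The *path* $v_1,v_2,\dots$ of a query consists of the old root cut, followed by the passed markers and exits in the order met. The span of $v_i$ is bounded by the nearest of $v_1,\dots,v_{i-1}$ on each side of $z$. Let $\mu_i$ be its measure, so that $\mu_1\ge\mu_2\ge\cdots$.

The query replaces this span by its part on $v_i$'s side of $z$, decreasing $\Phi$ by some $\delta_i\ge0$. No other span changes. The new root cut adds at most $\ln(n+1)$. Hence all the $\delta_i$, over all queries, sum to $O(q\log n)$.

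A *run* is a maximal block of consecutive path markers on the same side of $z$. Consider a run $v_i,\dots,v_{i+m-1}$ other than the last, say right of $z$. Its members and $v_{i+m}$ have spans with a common left endpoint $a$. Put $p=\mu((a,z))/\mu_i$. Each member of the run has $\delta\ge-\ln(1-p)\ge p$, and
$$\delta_{i+m}=\ln(1/p)-\ln(\mu_i/\mu_{i+m}).$$
By (1),
$$1+\ln m\le\delta_i+\dots+\delta_{i+m}+\ln(\mu_i/\mu_{i+m}).$$
Summing over the runs of a path uses each $\delta_i$ at most twice, and the last terms telescope to at most $\ln(n+1)$. The final run has $1+\ln m=O(\log n)$. Over all queries, therefore,
$$\sum_{\text{runs}}(1+\ln m)=O(q\log n).\tag{4}$$

The passed markers of one visit lie in one run. Different visits use different runs, because an exit lies on the other side of $z$. So (4) handles all visits with $j_S\ge1$. It remains to count the visits.

Call a marker *irregular* if its child is anchored on the same side as the spine containing the marker. A query makes its exits regular and makes the old root cut irregular. Every other marker keeps its status. So there are at most $q$ irregular exits in total.

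If a regular exit is followed by another exit, the two lie on opposite sides of $z$, and a run ends between them. Hence the number of visits is at most the number of runs plus $O(q)$. Apply (4) again. ∎

### 7.2 Bags

Fix a weighting. By (A) and Lemma 7, all elements of a bag whose interval contains $z$ have the same value of $p$.

**Lemma 17 (Gains pay for splits).** *The elements of a stabbed bag gain at least $\ell\ln(g/\ell)\ge\ln2$ in total, with $g$ and $\ell$ as in Lemma 13.*

*Proof.* If $g^-$ elements lie left of $z$ and $g^+$ lie right of it, the total gain is $g^-\ln\frac1p+g^+\ln\frac1{1-p}$. This is smallest at $p=g^-/g$, where one of its two nonnegative terms is $\ell\ln(g/\ell)$. ∎

**Lemma 18 (Gains pay for stretches).** *The bag prefix of a visit to $S$ has price $O(\log j_S+h+G)$, where $h$ is the number of melds in the visit and $G$ is the total gain of the elements in the prefix.*

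*Proof.* Let $S$ be left-anchored. There are at most $h+1$ marked bags, and hence $O(h+1)$ stretches. The first stretch contributes $O(\log j_S)$.

Every other stretch directly follows a marked bag. Let that bag have value $p$, and let the stretch have length $m\ge1$. The marked bag has an element left of $z$, which gains $\ln(1/p)$.

Each bag in the stretch has a smaller interval with the same left endpoint. By Lemma 7, its value is at least $p$. It is nonempty and unmarked, so it has an element right of $z$, which gains at least $p$.

By (1), these $m+1$ elements gain at least $1+\ln m$ together. Different stretches use different elements. ∎

### 7.3 Total Time

*Proof of Theorem 6.* Insertions, deletions, rebuilding and the sorted tree cost $O(n+(q+d)\log n)$. Each query creates at most four lists, at a charge of $O(\log n)$.

The gains sum to $\operatorname{cost}(w)$. By Lemmas 13 and 17, both the amortized cost and the number of splits of stabbed bags are $O(\operatorname{cost}(w))$. Only insertions and these splits increase the number of nonempty bags, and each meld decreases it. So there are $O(n+\operatorname{cost}(w))$ melds.

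A marker prefix has price $O(\log j_S)$. By Lemmas 16 and 18, all prices sum to $O(\operatorname{cost}(w)+n+q\log n)$. By Lemma 14, this bounds the remaining restructuring time. It also bounds the time to answer the queries, as noted after Lemma 15. ∎

*Proof of Theorem 1.* Section 6 gives the bounds on space and insertion time. Theorem 6 and Lemma 10 give the bound with $H$. For $B^*$, take $\lambda=0$ and $u(c)=|c|+1/(q+1)$, so that $W_e\le n+1$. For $\sum_x\log q_x$, take $\lambda=0$ and $u=1$. ∎

Corollary 3 follows from Theorems 1 and 2.

## 8 Bulk Update Operations and Change-Key

As in [SW20], `Split(r)` divides a dictionary at rank $r$. The operation `Merge` unites dictionaries $T_1$ and $T_2$ when all keys of $T_1$ precede those of $T_2$.

**Lemma 19 (Split and merge).** *A sequence of operations on initially empty dictionaries can be served in $O(B^*+n+(q+d)\log(n+q))$ time, where splits and merges count as queries at their boundaries.*

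*Proof.* Omit Rule (B). To split, perform `Select(r)` with cut $z$. Give each of $S^-$ and $S^+$ its own root, with a copy of $z$ and an empty spine on the other side.

To merge nonempty dictionaries, select the maximum of $T_1$, with cut $z$, and restructure $T_2$ at $z$. The spine of $T_1$ right of $z$ and the spine of $T_2$ left of $z$ hold no present elements. Discard them, and place the other two spines under one root.

An element's interval is now bounded by later cuts in the dictionaries that held it, so it always contains $C(x)$. Define gains using the fixed measure that gives each gap $\Delta$ the mass $|\Delta|+1/(q+1)$. Lemma 7 is immediate for a fixed measure, and the gains total $O(B^*+n)$.

In Lemma 16, let $\mu$ count all gaps. Each operation creates $O(1)$ markers, and discarding markers only lowers $\Phi$. The rest of Section 7 applies with $\log(n+q)$ in place of $\log n$. ∎

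**Remark 20 (Decrease-key).** Keep a log of the operations, and let pointers refer to its entries. After each operation, run our structure and that of [SZ22] in alternating steps, each resuming where it stopped, until one has processed the whole log. The total time is within a constant factor of the smaller of their two total times. The combination thus also meets the total-time bounds of [SZ22] on sequences with decrease-key. It needs space for the log and gives up worst-case insertion time.

## 9 Conclusion and Open Problems

Up to a constant factor and $O(n+q\log n)$ additive time, the complexity of a sequence of insertions and queries is $H$, and one online structure attains it for every sequence. We leave three questions.

1. Theorem 4 uses `Rank` queries. For insertions and `Select` queries alone, can an online algorithm make $O(\mathrm{OPT}+n+q)$ comparisons?
2. Does Corollary 3 hold when deletions are present and the competitor's queries are fixed by rank?
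3. Can constant-time decrease-key be built into the structure itself, in linear space?

## References

[ABC17] P. Afshani, J. Barbay, T. M. Chan. Instance-optimal geometric algorithms. *J. ACM*, 2017.

[AM78] B. Allen, J. I. Munro. Self-organizing binary search trees. *J. ACM*, 1978.

[BD23] G. E. Blelloch, M. Dobson. The geometry of tree-based sorting. *ICALP*, 2023.

[Ber26] B. A. Berendsohn. Selection under partial information. arXiv:2610.32731, 2026.

[BGK26] B. A. Berendsohn, E. Gorbachev, L. Kozma. The sync heap: delete first, ask questions later. arXiv:2608.07134, 2026.

[BGRS16] J. Barbay, A. Gupta, S. S. Rao, J. Sorenson. Near-optimal online multiselection in internal and external memory. *J. Discrete Algorithms*, 2016.

[BIRW26] G. S. Brodal, J. Iacono, C. M. Rysgaard, S. Wild. Partition-based simple heaps. arXiv:2603.01206, 2026.

[BS07] A. Barvinok, A. Samorodnitsky. Random weighting, asymptotic counting, and inverse isoperimetry. *Israel J. Math.*, 2007.

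[CMS90] Y.-T. Ching, K. Mehlhorn, M. Smid. Dynamic deferred data structuring. *Inf. Process. Lett.*, 1990.

[DM81] D. Dobkin, J. I. Munro. Optimal time minimal space selection algorithms. *J. ACM*, 1981.

[Fre93] G. N. Frederickson. An optimal algorithm for selection in a min-heap. *Inf. Comput.*, 1993.

[FT87] M. L. Fredman, R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *J. ACM*, 1987.

[HHRTT24] B. Haeupler, R. Hladík, V. Rozhoň, R. E. Tarjan, J. Tětek. Universal optimality of Dijkstra via beyond-worst-case heaps. *FOCS*, 2024.

[HJ12] T. Hazan, T. Jaakkola. On the partition function and random maximum a-posteriori perturbations. *ICML*, 2012.

[Kah91] S. Kahan. A model for data in motion. *STOC*, 1991.

[KKZZ19] H. Kaplan, L. Kozma, O. Zamir, U. Zwick. Selection from heaps, row-sorted matrices, and $X+Y$ using soft heaps. *SOSA*, 2019.

[KMR88] R. M. Karp, R. Motwani, P. Raghavan. Deferred data structuring. *SIAM J. Comput.*, 1988.

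[KRR24] J. Kulkarni, V. Reis, T. Rothvoss. Optimal online discrepancy minimization. *STOC*, 2024. arXiv:2308.01406.

[LSV86] L. Lovász, J. Spencer, K. Vesztergombi. Discrepancy of set-systems and matrices. *European J. Combin.*, 1986.

[LT19] C. C. Levy, R. E. Tarjan. A foundation for proving splay is dynamically optimal. arXiv:1907.06310, 2019.

[RW25] C. M. Rysgaard, S. Wild. Towards lazy B-trees. arXiv:2507.00277, 2025.

[ST83] D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 1983.

[SW20] B. Sandlund, S. Wild. Lazy search trees. *FOCS*, 2020. arXiv:2010.08840.

[SZ22] B. Sandlund, L. Zhang. Selectable heaps and optimal lazy search trees. *SODA*, 2022. arXiv:2011.11772.

[Wil89] R. Wilber. Lower bounds for accessing binary search trees with rotations. *SIAM J. Comput.*, 1989.
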